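\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\mH}{\mathbb{H}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{A probabilistic representation of the sigma models $\mH^{0|2n}$ using distributions in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sigma model with target $\mH^{0|2}$ is equivalent to a model of random forests. We obtain a probabilistic representation of the $\mH^{0|2n}$ model for every $n$, starting from the formal expansion of the Dirac distribution on the supersphere. It shows that all coefficients of the partition function are non-negative, determines which of them vanish, and expresses the two-point function as a connection probability.
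\end{abstract}

\textbf{MSC 2020 :} 82B20, 58C50, 60K35, 05C31\\
\noindent
\textbf{Keywords :} supersphere, Pizzetti formula, hyperbolic sigma model, spanning forests

\section{Introduction}

Sigma models with values in the hyperbolic superspaces $\mH^{m|2n}$ are spin systems with both commuting and anti-commuting components (see the survey \cite{BH}). Two of them are known to encode probabilistic models. The $\mH^{2|2}$ model \cite{DSZ} describes the vertex-reinforced jump process \cite{ST}, and the $\mH^{0|2}$ model describes random spanning forests \cite{CJSSS, CSS}. The second correspondence underlies the study of percolation of these forests in \cite{BCHS, BCH}.

The purpose of this paper is to find such a correspondence for all the models $\mH^{0|2n}$. By supersymmetric localization, their invariant observables are also those of the $\mH^{2|2n+2}$ models (see \cite{BCHS, Cr}).

Let us first describe what is known. The model has a spin $u_x$ at each point of a finite set $V$ and a coupling $\beta_{xy}\geq 0$ for each pair of points. Its partition function is a polynomial
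\begin{equation}
\label{Zintro}
Z(\beta)=\sum_G c(G)\,\frac{\beta^G}{G!},
\end{equation}
where $G$ runs over the multigraphs on $V$. For $n=1$ the weight $c(G)$ is $1$ if $G$ is a forest and $0$ otherwise. The two-point function is then the probability that two vertices lie in the same tree. For general $n$, Crawford \cite{Cr} proved that $Z$ has degree $n$ in each coupling and is increasing in each coupling. This does not give the signs of the weights. As far as we know, it has remained open for general $n$ whether (\ref{Zintro}) defines a probability measure on multigraphs. At high temperature, Disertori, Dur\'an Fern\'andez and Fresta \cite{DDF} recently proved exponential decay of the two-point function for couplings up to $C/n$, by a fermionic cluster expansion.

We will solve the following four problems, for every $n\geq1$:
\begin{itemize}
\item \textbf{P1}: prove that $c(G)\geq 0$ and give a probabilistic meaning to $c(G)$
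\item \textbf{P2}: determine the multigraphs for which $c(G)\neq0$
\item \textbf{P3}: write the two-point function as a connection probability
\item \textbf{P4}: prove exponential decay for couplings up to order $n$.
\end{itemize}

The main idea can be seen on the ordinary unit sphere in $\mR^M$. For its normalized measure, Pizzetti's formula gives
\begin{equation}
\label{classical}
\int\prod_{i=1}^d(1-u\cdot v_i)\,du=\sum_{\mu}\frac{\prod_{\{i,j\}\in\mu}v_i\cdot v_j}{M(M+2)\cdots(M+2|\mu|-2)},
\end{equation}
where $\mu$ runs over all matchings of $\{1,\ldots,d\}$, perfect or not. The space $\mH^{0|2n}$ is one half of a supersphere of superdimension $M=1-2n$. For this value of $M$ and for $d\leq 2n$, the coefficient of $\mu$ in (\ref{classical}) is, up to the sign $(-1)^{|\mu|}$, the probability that $\mu$ is contained in a uniformly random perfect matching of $2n$ points. The right-hand side is therefore an average of products of factors $1-v_i\cdot v_j$.

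Two facts turn this observation into a proof. First, following Coulembier, De Bie and Sommen \cite{CDS}, we write the integral using the Dirac distribution $\delta(u\cdot u-1)$ and expand it in the anti-commuting variables. Unlike Pizzetti's formula, this expression can be restricted to half of the supersphere, and it shows that (\ref{classical}) remains true there for $d\leq 2n$. Secondly, larger values of $d$ are never needed, because $c(G)$ vanishes when all vertices of $G$ have degree larger than $2n$.

The resulting recursion has two relatives in graph theory. At a vertex of degree exactly $2n$ it is the recursion for the Martin invariant of regular graphs, which Panzer and Yeats \cite{PY} related to partitions into spanning trees. Its individual steps are the splitting-off operations used in constructive descriptions of unions of trees (see \cite{FS}).

Section 2 contains the definitions and the classical results that we need. In section 3 we derive the integration formula. In section 4 we apply it to the weights and solve \textbf{P1} and \textbf{P2}. Section 5 treats the two-point function and solves \textbf{P3} and \textbf{P4}.

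\section{Preliminaries}

Fix $n\geq1$. The superspace $\mR^{1|2n}$ has one commuting variable $z$ and $2n$ anti-commuting variables $\xi^a,\eta^a$, $a=1,\ldots,n$. Its superdimension is $M=1-2n$. A supervector is a triple $u'=(z',\xi',\eta')$, where $z'$ is an even element of some Grassmann algebra and the $\xi'^a,\eta'^a$ are odd elements. We put
\[
u\cdot u'=zz'+\sum_{a=1}^n(\xi^a\eta'^a+\xi'^a\eta^a).
\]
This product is symmetric and takes even values. It is minus the product used in \cite{BH}. For $u=(z,\xi,\eta)$ we have $u\cdot u=z^2+2\theta$, where $\theta=\sum_a\xi^a\eta^a$. The Berezin integral $\int_B$ extracts the coefficient of $\prod_a(\xi^a\eta^a)$.

As in \cite{CDS}, the Dirac distribution of the supersphere is given by the finite Taylor series
\[
\delta(u\cdot u-1)=\sum_{j=0}^n\frac{(2\theta)^j}{j!}\,\delta^{(j)}(z^2-1).
\]
It is supported at $z=\pm1$, and $\mH^{0|2n}$ is the half that lies at $z=1$.

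\begin{definition}
The integral over $\mH^{0|2n}$ is
\[
\int_H F=\frac{2}{(2n-1)!!}\int_B\int_0^\infty\delta(u\cdot u-1)\,F\,dz.
\]
\end{definition}

The substitution $s=z^2$ gives
\begin{equation}
\label{radial}
\int_HF=\frac{1}{(2n-1)!!}\sum_{j=0}^n\int_B\frac{(-2\theta)^j}{j!}\left[\partial_s^j\left(s^{-1/2}F(\sqrt s,\xi,\eta)\right)\right]_{s=1}.
\end{equation}
By Taylor's formula this is the Berezin integral of $F/z$ at $z=\sqrt{1-2\theta}$, divided by $(2n-1)!!$. It is therefore the usual invariant integral on $\mH^{0|2n}$, normalized so that $\int_H1=1$.

Now let $V$ be a finite set. To each $x\in V$ we attach a spin $u_x=(z_x,\xi_x,\eta_x)$, with its own anti-commuting variables and with $z_x=\sqrt{1-2\theta_x}$. We write $\int$ for the product of the integrals $\int_H$ over all spins, which can be taken in any order. The elements $\omega_{xy}=1-u_x\cdot u_y$ are even and satisfy
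\begin{equation}
\label{omega}
\omega_{xx}=0,\qquad\omega_{xy}=\sum_{a=1}^n(\xi_x^a-\xi_y^a)(\eta_x^a-\eta_y^a)+\mbox{terms of degree}\geq4 .
\end{equation}
Given couplings $\beta_e\geq0$ for the unordered pairs $e$ of distinct points of $V$, the model is defined by
\[
Z(\beta)=\int\exp\Big(\sum_e\beta_e\omega_e\Big),\qquad
\langle F\rangle_\beta=\frac1{Z(\beta)}\int F\exp\Big(\sum_e\beta_e\omega_e\Big).
\]

A multigraph $G$ on $V$ may have parallel edges and loops. We denote its number of edges by $|G|$, and we write $G+K$ and $G-K$ for the addition and deletion of edges. Its weight is
\[
c(G)=c_n(G)=\int\omega^G,\qquad\omega^G=\prod_{xy\in G}\omega_{xy}.
\]
If $G$ has no loops and has multiplicities $m_e$, we put $\beta^G=\prod_e\beta_e^{m_e}$ and $G!=\prod_em_e!$. Expanding the exponential gives (\ref{Zintro}), where the sum is over multigraphs without loops.

We will use three classical results.
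\begin{itemize}
\item The theorem of Nash-Williams \cite{NW}: the edges of a multigraph can be partitioned into $n$ forests if and only if every non-empty set $S$ of vertices spans at most $n(|S|-1)$ edges.
\item The matrix-tree theorem: let $L_\beta$ be the Laplacian matrix with weights $\beta_e$. After deleting one row and the corresponding column, its determinant is $\sum_T\beta^T$, summed over all spanning trees on $V$.
\item The Harris inequality: under a product measure, a bounded increasing function and a bounded decreasing function are negatively correlated.
\end{itemize}

\section{Integration over half of the supersphere}

\subsection{Moments}

For $0\leq p\leq n$ we define
\[
q_p=\frac{1}{(2n-1)(2n-3)\cdots(2n-2p+1)},\qquad q_0=1.
\]
The following lemma says that $\int_H$ agrees with the normalized Pizzetti integral up to degree $2n$.

\begin{lemma}
\label{moments}
Let $v_1,\ldots,v_r$ be supervectors that do not involve the variables of $u$, with $r\leq2n$. If $r$ is odd, then $\int_H\prod_i(u\cdot v_i)=0$. If $r=2p$, then
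\[
\int_H\prod_{i=1}^{r}(u\cdot v_i)=(-1)^pq_p\sum_\mu\prod_{\{i,j\}\in\mu}v_i\cdot v_j,
\]
where $\mu$ runs over the perfect matchings of $\{1,\ldots,r\}$.
\end{lemma}

\begin{proof}
Take one supervector $v=(z',\xi',\eta')$. Write $u\cdot v=zz'+A$ and $\theta'=\sum_a\xi'^a\eta'^a$. The Berezin integral of a Gaussian factorizes over the index $a$:
\[
\int_B\exp(\lambda\theta+A)=\prod_{a=1}^n(\lambda-\xi'^a\eta'^a)=\sum_{l=0}^n\lambda^{n-l}\frac{(-\theta')^l}{l!}.
\]
So $\int_B\theta^jA^k/(j!\,k!)$ equals $(-\theta')^l/l!$ if $k=2l$ and $j=n-l$, and it vanishes otherwise. In particular, odd powers of $A$ do not contribute. For $l\leq n$, equation (\ref{radial}) yields
\begin{equation}
\label{monomial}
\int_Hz^k\frac{A^{2l}}{(2l)!}=\frac{(-2)^n}{(2n-1)!!}\,\frac{(2\theta')^l}{4^l\,l!}\left[\partial_s^{\,n-l}s^{(k-1)/2}\right]_{s=1}.
\end{equation}

If $k$ is odd and $k+2l\leq2n-1$, then $s^{(k-1)/2}$ is a polynomial of degree less than $n-l$, so (\ref{monomial}) vanishes. This proves that $\int_H(u\cdot v)^r=0$ for odd $r<2n$.

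If $k=2j$, the derivative in (\ref{monomial}) equals $\Gamma(j+\frac12)/\Gamma(j+l+\frac M2)$. We also have
\[
(2n-1)!!=(-2)^n\frac{\Gamma(1/2)}{\Gamma(M/2)},\qquad(2j)!=4^jj!\,\frac{\Gamma(j+1/2)}{\Gamma(1/2)}.
\]
Hence, for $p\leq n$,
\begin{eqnarray*}
\int_H\frac{(u\cdot v)^{2p}}{(2p)!}&=&\frac{\Gamma(M/2)}{4^p\,\Gamma(p+M/2)}\sum_{j+l=p}\frac{z'^{2j}(2\theta')^l}{j!\,l!}\\
&=&(-1)^pq_p\,\frac{(v\cdot v)^p}{2^p\,p!}.
\end{eqnarray*}
The lemma follows by substituting $v=\sum_i\lambda_iv_i$ and taking the coefficient of $\lambda_1\cdots\lambda_r$.
\end{proof}

\begin{remark}
The bound $r\leq2n$ cannot be dropped. Equation (\ref{monomial}) shows that $\int_Hz^{2n+1}\neq0$, whereas all odd moments of the full supersphere vanish.
\end{remark}

\subsection{Random matchings}

\begin{definition}
Consider $2n$ slots, grouped into $n$ pairs, and a set $D$ with $d\leq2n$ elements. A placement is a uniformly random injection of $D$ into the slots. Two elements are linked if their slots form a pair. The links form a random matching of $D$, denoted by $\fm_n$.
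\end{definition}

\begin{lemma}
\label{slots}
\begin{itemize}
\item[(i)] If $\mu$ is a matching of $D$ with $p$ pairs, then $\mP(\mu\subset\fm_n)=q_p$. Conditionally on this event, $\fm_n\setminus\mu$ has the law of $\fm_{n-p}$ on the remaining $d-2p$ elements.
\item[(ii)] If $d\leq2k\leq2n$, then the matchings $\fm_n$ and $\fm_k$ of $D$ can be coupled so that $\fm_n\subset\fm_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), place the elements of $\mu$ first, pair by pair. When $j$ pairs of slots have been filled, the first element of the next pair can go anywhere. The second element must then take one particular slot out of $2n-2j-1$. After $p$ such steps, the other elements are placed uniformly in the remaining $n-p$ pairs of slots.

For (ii) it suffices to take $n=k+1$. If the links form a given matching $\mu$ with $p$ pairs, then $d-p$ pairs of slots are in use. Therefore
\[
\mP(\fm_k=\mu)=\frac{(2k-d)!}{(2k)!}\,\frac{2^{d-p}\,k!}{(k-d+p)!},
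\]
which is read as $0$ if $d-p>k$. On the support of $\fm_{k+1}$, the ratio $\mP(\fm_k=\mu)/\mP(\fm_{k+1}=\mu)$ is a positive constant times $k+1-d+p$. This increases with $p$, so the sizes can be coupled with $|\fm_{k+1}|\leq|\fm_k|$. Given its size, each of the two matchings is uniform. We can thus choose $\fm_k$ uniformly with the given size, and let $\fm_{k+1}$ be a uniform subset of it with the given size.
\end{proof}

We now obtain the formula on which the rest of the paper is based.

\begin{theorem}
\label{integration}
Let $v_1,\ldots,v_d$ be supervectors that do not involve the variables of $u$, with $d\leq2n$. Then
\[
\int_H\prod_{i=1}^d(1-u\cdot v_i)=\mE\prod_{\{i,j\}\in\fm_n}(1-v_i\cdot v_j).
\]
\end{theorem}

\begin{proof}
Expand the product on the left and apply lemma \ref{moments}. By lemma \ref{slots}(i) the result is
\[
\sum_\mu q_{|\mu|}\prod_{\{i,j\}\in\mu}(-v_i\cdot v_j)=\mE\sum_{\mu\subset\fm_n}\prod_{\{i,j\}\in\mu}(-v_i\cdot v_j),
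\]
where the first sum runs over all matchings of $\{1,\ldots,d\}$. The last sum is the expansion of the product on the right.
\end{proof}

\section{The weights}

\subsection{Random reduction of a multigraph}

Let $G$ be a multigraph without loops and let $v$ be a vertex of degree at most $2n$. To remove $v$, we choose a placement of the edges at $v$ and delete $v$ together with these edges. For every link between two edges $vx$ and $vy$, we then add a new edge $xy$, which is a loop if $x=y$. The resulting random multigraph on $V\setminus\{v\}$ is denoted by $G_v$.

\begin{definition}
\label{reduction}
A reduction of $G$ removes vertices of degree at most $2n$ one after another, using a fresh placement at each step. The next vertex may be chosen by any rule based on the preceding steps. The reduction succeeds if all vertices are removed. It fails as soon as the current multigraph has a loop, or is non-empty and has no vertex of degree at most $2n$.
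\end{definition}

The following theorem solves problem \textbf{P1}.

\begin{theorem}
\label{main}
For every multigraph $G$ and every rule, $c(G)$ is the probability that the reduction of $G$ succeeds. In particular $0\leq c(G)\leq1$, and all coefficients of $Z(\beta)$ are non-negative.
\end{theorem}

\begin{proof}
We use induction on $|V|$, the empty case being trivial. If $G$ has a loop, then $\omega^G=0$. If all degrees exceed $2n$, then $|G|>n|V|$. By (\ref{omega}), every term of $\omega^G$ then has degree larger than $2n|V|$ in the $2n|V|$ anti-commuting variables, so again $\omega^G=0$. In both cases the reduction fails.

Otherwise, let $v$ be any vertex of degree at most $2n$. The spin $u_v$ occurs in $\omega^G$ only through one factor $1-u_v\cdot u_x$ for each edge $vx$. Theorem \ref{integration} shows that the integral of $\omega^G$ over $u_v$ is $\mE\,\omega^{G_v}$. Integrating over the other spins, we find
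\begin{equation}
\label{recursion}
c(G)=\mE\,c(G_v).
\end{equation}
We take for $v$ the first vertex chosen by the rule and apply the induction hypothesis to $G_v$.
\end{proof}

Since the edgeless graph has weight $1$, it follows that $Z(\beta)\geq1$.

As examples, an edge of multiplicity $m\leq n+1$ and a cycle of length $\ell\geq2$ have the weights
\[
\prod_{j=0}^{m-1}\frac{2n-2j}{2n-j}\qquad\mbox{and}\qquad1-(2n-1)^{1-\ell}.
\]
The first is the probability that no two of the $m$ edges are linked. For the second, the reduction fails exactly when a link is made at each of the first $\ell-1$ vertices. For $n=1$, two edges at a removed vertex are always linked, and we recover the indicator function of forests.

\begin{proposition}
\label{monotone}
For every multigraph $G$ and every edge $e$, one has
\[
c_n(G+e)\leq c_n(G)\leq c_{n+1}(G).
\]
\end{proposition}

\begin{proof}
Both inequalities are proved by induction on $|V|$. In each case we may assume that the left-hand side is positive. The multigraph on the left then has no loops and has a vertex $v$ of degree at most $2n$.

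For the first inequality, a placement of the edges of $G+e$ at $v$ restricts to a placement of those of $G$. Under this coupling, $(G+e)_v$ is either $G_v$ or $G_v$ with one more edge. The claim follows from (\ref{recursion}).

For the second, lemma \ref{slots}(ii) couples the result $G_v$ of a removal with $n$ pairs of slots and the result $G_v'$ of a removal with $n+1$ pairs, so that $G'_v$ is a subgraph of $G_v$. Then
\[
c_n(G)=\mE\,c_n(G_v)\leq\mE\,c_n(G_v')\leq\mE\,c_{n+1}(G_v')=c_{n+1}(G).\qedhere
\]
\end{proof}

\subsection{The multigraphs of positive weight}

We need two lemmas.

\begin{lemma}
\label{count}
If $V$ is non-empty and $|G|>n(|V|-1)$, then $c(G)=0$.
\end{lemma}

\begin{proof}
Removing a vertex of degree $d$ with $p$ links lowers the number of edges by $d-p$. This is the number of pairs of slots in use, so it is at most $n$. If the reduction reaches a single vertex, at least one edge is therefore left, and this edge is a loop.
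\end{proof}

\begin{lemma}
\label{pinning}
Let $r\in V$. The value of $\int\omega^G$ does not change if $u_r$ is fixed to be $(1,0,0)$ and only the other spins are integrated.
\end{lemma}

\begin{proof}
We use induction on $|V|$. The statement is clear if $V=\{r\}$ or if $G$ has a loop. If some $v\neq r$ has degree at most $2n$, then both integrals satisfy (\ref{recursion}), by theorem \ref{integration}. Otherwise $|G|>n(|V|-1)$. The integral with $u_r$ fixed then vanishes because there are only $2n(|V|-1)$ anti-commuting variables. The other integral vanishes by lemma \ref{count}.
\end{proof}

We can now solve problem \textbf{P2}.

\begin{theorem}
\label{support}
One has $c(G)>0$ if and only if the edges of $G$ can be partitioned into $n$ forests. If $|G|=n(|V|-1)$, then
\begin{equation}
\label{top}
c(G)=\frac{N(G)}{\big((2n-1)!!\big)^{|V|-1}},
\end{equation}
where $N(G)$ is the number of ordered partitions of the edges of $G$ into $n$ spanning trees.
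\end{theorem}

\begin{proof}
We first prove (\ref{top}), where we may assume that $G$ has no loops. Fix $u_r$ as in lemma \ref{pinning}. The lowest-order terms of $\omega^G$ already have the top degree $2n(|V|-1)$. So each factor $1/z_x$ in the integral can be replaced by $1$, and each $\omega_e$ by its quadratic part in (\ref{omega}).

The quadratic part of $\sum_e\beta_e\omega_e$ is $\sum_a\sum_{x,y\neq r}\xi^a_x(L_\beta)_{xy}\eta^a_y$. By the matrix-tree theorem, the Berezin integral of its exponential is $(\sum_T\beta^T)^n$. The coefficient of $\beta^G$ in this polynomial is $N(G)/G!$. Each integrated spin also contributes the normalizing factor $1/(2n-1)!!$, and (\ref{top}) follows.

Now suppose that $G$ is partitioned into $n$ forests. Add new edges to extend each forest to a spanning tree on $V$. The resulting multigraph has positive weight by (\ref{top}), so $c(G)>0$ by proposition \ref{monotone}.

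Conversely, suppose that $c(G)>0$ and let $S\subset V$ be non-empty. Isolated vertices do not affect the weight, so by proposition \ref{monotone} the subgraph induced on $S$ has positive weight. By lemma \ref{count} it has at most $n(|S|-1)$ edges. The theorem of Nash-Williams completes the proof.
\end{proof}

\section{The two-point function}

\subsection{A random forest}

We now record some extra information during the reduction. Fix a total order on $V$, and at each step remove the first vertex of degree at most $2n-1$. If the current multigraph is non-empty and has no such vertex, its weight is $0$ by lemma \ref{count}, and we declare failure. The probability of success is therefore still $c(G)$.

When a vertex $v$ is removed, at least one slot is empty. Choose one of the empty slots uniformly. If the other slot of its pair contains an edge $vw$, draw an arrow from $v$ to $w$. Otherwise draw no arrow.

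Every vertex has at most one outgoing arrow, and this arrow points to a vertex that is removed later. After a successful reduction the arrows thus form a forest on $V$. We write $x\sim y$ if $x$ and $y$ lie in the same tree of this forest, and we put
\[
\Delta_{xy}(G)=c(G)-c(G+xy)=\int(u_x\cdot u_y)\,\omega^G.
\]

\begin{lemma}
\label{arrows}
For all $x,y\in V$, $\Delta_{xy}(G)$ is the probability that the reduction of $G$ succeeds and $x\sim y$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $x=y$, both quantities equal $c(G)$. If $c(G)=0$, both vanish, by proposition \ref{monotone}. In the remaining case, let $v$ be the first vertex to be removed. Its degree in $G+xy$ is at most $2n$, and no arrow points to it.

If $v\notin\{x,y\}$, then $(G+xy)_v=G_v+xy$. So (\ref{recursion}) gives
\begin{equation}
\label{case1}
\Delta_{xy}(G)=\mE\,\Delta_{xy}(G_v).
\end{equation}
The arrow from $v$ has no influence on the event $x\sim y$, and the claim follows.

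Otherwise we may assume that $v=x$. Put the extra edge $xy$ into the chosen empty slot. This produces a uniform placement of the edges of $G+xy$ at $x$. If there is an arrow from $x$ to $w$, then $(G+xy)_x=G_x+wy$. If there is no arrow, then $(G+xy)_x=G_x$. Hence
\begin{equation}
\label{case2}
\Delta_{xy}(G)=\sum_w\mE\left[\mathbf 1_{\{x\to w\}}\,\Delta_{wy}(G_x)\right].
\end{equation}
Since $x\sim y$ holds exactly when $x\to w$ for some $w\sim y$, the claim follows again.
\end{proof}

\begin{definition}
Let $G$ be the random multigraph whose multiplicities $m_e$ are independent Poisson variables with means $\beta_e$. Apply the reduction with arrows to $G$. We write $\mP_\beta$ and $\mE_\beta$ for probability and expectation conditioned on success.
\end{definition}

The next theorem solves problem \textbf{P3}.

\begin{theorem}
\label{representation}
One has $\mP_\beta(G)=c(G)\beta^G/(G!\,Z(\beta))$. For all $x,y\in V$ and every multigraph $K$ on $V$,
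\[
\langle u_x\cdot u_y\rangle_\beta=\mP_\beta(x\sim y),\qquad
\langle\omega^K\rangle_\beta=\mE_\beta\frac{c(G+K)}{c(G)}\in[0,1].
\]
\end{theorem}

\begin{proof}
The Poisson probability of $G$ is proportional to $\beta^G/G!$, so the first statement follows from theorem \ref{main}. Expanding the exponential in the definition of $\langle\cdot\rangle_\beta$ gives
\begin{equation}
\label{expansion}
\langle u_x\cdot u_y\rangle_\beta=\frac1{Z(\beta)}\sum_G\frac{\beta^G}{G!}\,\Delta_{xy}(G).
\end{equation}
By lemma \ref{arrows} this equals $\mP_\beta(x\sim y)$.

The same expansion holds for $\omega^K$, with $c(G+K)$ in place of $\Delta_{xy}(G)$. Finally, $0\leq c(G+K)\leq c(G)$ by theorem \ref{main} and proposition \ref{monotone}.
\end{proof}

\begin{remark}
External fields are included in this result. A field $h_x\geq0$ contributes the factor $\exp(\sum_xh_x(1-z_x))$. By lemma \ref{pinning}, this amounts to adding a vertex $r$ with $\beta_{xr}=h_x$. The magnetization is then $\langle z_x\rangle=\mP_\beta(x\sim r)$.
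\end{remark}

\begin{remark}
For $n=1$ the arrows reproduce the forest $G$ itself. For $n\geq2$ the law of the forest of arrows can depend on the order chosen on $V$. The law of $G$ and the probabilities $\mP_\beta(x\sim y)$ do not.
\end{remark}

Part (ii) of the following corollary extends the monotonicity theorem of \cite{Cr} from the entrywise order on couplings to the order on quadratic forms.

\begin{corollary}
\begin{itemize}
\item[(i)] The matrix $C_{xy}=\langle u_x\cdot u_y\rangle_\beta$ is positive semi-definite and has entries in $[0,1]$. Moreover, $1-C_{xy}$ satisfies the triangle inequality.
\item[(ii)] If $\beta,\beta'\geq0$ and $L_{\beta'}-L_\beta$ is positive semi-definite, then $Z(\beta)\leq Z(\beta')$.
\item[(iii)] For every $n$, $C_{xy}$ is at most the probability that $x$ and $y$ are connected in Bernoulli percolation with parameters $1-e^{-\beta_e}$.
\end{itemize}
\end{corollary}

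\begin{proof}
The properties in (i) hold for the indicator matrix of any equivalence relation, and they are preserved by averaging.

For (ii), the derivative of $\log Z$ along the segment from $\beta$ to $\beta'$ is
\[
\sum_{e=xy}(\beta'_e-\beta_e)(1-C_{xy})=\tfrac12\,\mathrm{tr}\big((L_{\beta'}-L_\beta)\,C\big),
\]
where $C$ is evaluated at the current point of the segment. This is non-negative by (i).

For (iii), every edge created during the reduction joins two vertices that are connected in $G$. So $x\sim y$ implies that $x$ and $y$ are connected in $G$, which is an increasing event. The law of $G$ under $\mP_\beta$ has a density proportional to $c$ with respect to the Poisson law. Since $c$ is decreasing, the Harris inequality gives the result.
\end{proof}

\subsection{Exponential decay}

The percolation bound ignores the fact that links are rare when $n$ is large. To use this fact, we put
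\[
\kappa_n=\big((2n-1)!!\big)^{1/n}.
\]
Since $1/q_p$ is the product of the $p$ largest factors of $(2n-1)!!$, we have $q_p\leq\kappa_n^{-p}$. By concavity, $\log(2j-1)\geq\int_{j-1}^j\log(2t)\,dt$, and summing over $j$ gives $\kappa_n\geq2n/e$.

A trail is a walk in a multigraph that uses no edge twice. The empty trail goes from a vertex to itself.

\begin{lemma}
\label{trails}
For every multigraph $G$ without loops,
\[
\Delta_{xy}(G)\leq\sum_{\gamma}\kappa_n^{-|\gamma|}\,c(G-\gamma),
\]
where $\gamma$ runs over the trails in $G$ from $x$ to $y$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $x=y$, the empty trail already contributes $c(G)$. So we may assume that $x\neq y$ and $c(G)>0$. Let $v$ be the first vertex to be removed. Both sides are symmetric in $x$ and $y$, so we may also assume that $v\neq y$. Let $\fm$ be the set of links among the edges of $G+xy$ at $v$.

We apply the induction hypothesis inside (\ref{case1}) if $v\neq x$, and inside (\ref{case2}) if $v=x$. Outcomes in which $G_v$ has a loop contribute nothing. The other outcomes give a sum over the trails $\gamma'$ in $G_v$ that end at $y$ and start at $x$, or at $w$ in the second case.

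Each such $\gamma'$ lifts to a trail $\gamma$ in $G$ from $x$ to $y$. For this we replace every new edge by the two linked edges that produced it. If $v=x$, we also put in front the edge $xw$ that is linked with the extra edge $xy$. The trail $\gamma$ determines $\gamma'$ and the set $\mu(\gamma)$ of links used in this construction. In both cases $|\gamma|=|\gamma'|+p$, where $p=|\mu(\gamma)|$.

The edges at $v$ that are not covered by $\mu(\gamma)$ are exactly the edges of $G-\gamma$ at $v$. Let $R_\gamma$ be the multigraph obtained from $G-\gamma$ by removing $v$ with the links $\fm\setminus\mu(\gamma)$. Then $G_v-\gamma'=R_\gamma$, and therefore
\[
\Delta_{xy}(G)\leq\sum_\gamma\kappa_n^{p-|\gamma|}\,\mP\big(\mu(\gamma)\subset\fm\big)\,\mE\big[c(R_\gamma)\,\big|\,\mu(\gamma)\subset\fm\big].
\]
By lemma \ref{slots}(i), the probability equals $q_p\leq\kappa_n^{-p}$, and the remaining links have the conditional law of $\fm_{n-p}$. By lemma \ref{slots}(ii), we can couple so that $R_\gamma$ contains $(G-\gamma)_v$. Proposition \ref{monotone} and equation (\ref{recursion}) then bound the conditional expectation by $c(G-\gamma)$.
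\end{proof}

This leads to the solution of problem \textbf{P4}.

\begin{theorem}
\label{decay}
For all $x,y\in V$,
\[
0\leq\langle u_x\cdot u_y\rangle_\beta\leq\sum_{k\geq0}\;\sum_{x=x_0,x_1,\ldots,x_k=y}\;\prod_{i=1}^k\frac{\beta_{x_{i-1}x_i}}{\kappa_n},
\]
where $\beta_{ww}=0$. Consequently, if $\sum_{w'}\beta_{ww'}\leq\rho\,\kappa_n$ for all $w\in V$ and some $\rho<1$, then
\[
\langle u_x\cdot u_y\rangle_\beta\leq\frac{\rho^{\,\mathrm{dist}(x,y)}}{1-\rho},
\]
where the distance is taken in the graph of non-zero couplings. In particular, the nearest-neighbour model on finite subsets of $\mZ^d$ has exponential decay, uniformly in the volume, for $\beta<n/(ed)$.
\end{theorem}

\begin{proof}
Insert lemma \ref{trails} into (\ref{expansion}), and group the trails by their sequence of vertices. Suppose that such a sequence uses the pair $e$ exactly $k_e$ times. A multigraph with multiplicities $m_e\geq k_e$ then contains $\prod_em_e!/(m_e-k_e)!$ trails with this sequence. After the substitution $m_e\to m_e+k_e$, the sum over $G$ becomes
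\[
\prod_e\left(\frac{\beta_e}{\kappa_n}\right)^{k_e}\sum_Gc(G)\,\frac{\beta^G}{G!}=Z(\beta)\prod_e\left(\frac{\beta_e}{\kappa_n}\right)^{k_e}.
\]
This proves the first bound.

Under the assumption on the couplings, the sequences of length $k$ contribute at most $\rho^k$, and they contribute nothing if $k<\mathrm{dist}(x,y)$. The statement for $\mZ^d$ follows from $\kappa_n\geq2n/e$.
\end{proof}

\begin{remark}
The constant $\kappa_n$ is optimal up to a factor less than $e$. Indeed, on a single edge one has $\langle u_x\cdot u_y\rangle_\beta=\beta/(2n-1)+O(\beta^2)$. The first bound of theorem \ref{decay} therefore fails for any constant larger than $2n-1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCH} R. Bauerschmidt, N. Crawford and T. Helmuth, Percolation transition for random forests in $d\geq3$, {\it Invent. Math.} {\bf 237} (2024), 445--540.

\bibitem{BCHS} R. Bauerschmidt, N. Crawford, T. Helmuth and A. Swan, Random spanning forests and hyperbolic symmetry, {\it Comm. Math. Phys.} {\bf 381} (2021), 1223--1261.

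\bibitem{BH} R. Bauerschmidt and T. Helmuth, Spin systems with hyperbolic symmetry: a survey, arXiv:2109.02566.

\bibitem{CJSSS} S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and A. Sportiello, Fermionic field theory for trees and forests, {\it Phys. Rev. Lett.} {\bf 93} (2004), 080601.

\bibitem{CSS} S. Caracciolo, A. D. Sokal and A. Sportiello, Spanning forests and $OSP(N|2M)$-invariant $\sigma$-models, {\it J. Phys. A} {\bf 50} (2017), 114001.

\bibitem{CDS} K. Coulembier, H. De Bie and F. Sommen, Integration in superspace using distribution theory, {\it J. Phys. A} {\bf 42} (2009), 395206.

\bibitem{Cr} N. Crawford, Supersymmetric hyperbolic $\sigma$-models and bounds on correlations in two dimensions, {\it J. Stat. Phys.} {\bf 184} (2021), arXiv:1912.05817.

\bibitem{DDF} M. Disertori, J. Dur\'an Fern\'andez and L. Fresta, Exponential decay of correlations at high temperature in $H^{2|2n}$ nonlinear sigma models, arXiv:2603.26157.

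\bibitem{DSZ} M. Disertori, T. Spencer and M. R. Zirnbauer, Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model, {\it Comm. Math. Phys.} {\bf 300} (2010), 435--486.

\bibitem{FS} A. Frank and L. Szeg\H{o}, Constructive characterizations for packing and covering with trees, {\it Discrete Appl. Math.} {\bf 131} (2003), 347--371.

\bibitem{NW} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, {\it J. London Math. Soc.} {\bf 39} (1964), 12.

\bibitem{PY} E. Panzer and K. Yeats, Feynman symmetries of the Martin and $c_2$ invariants of regular graphs, arXiv:2304.05299.

\bibitem{ST} C. Sabot and P. Tarr\`es, Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model, {\it J. Eur. Math. Soc.} {\bf 17} (2015), 2353--2378.

\end{thebibliography}

\end{document}
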